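\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cH{\mathcal H}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cV{\mathcal V}
\def\cP{\mathcal P}
\def\cM{\mathcal M}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Universality of the lower spectral edge]{Universality of the lower spectral edge of periodic structures in a constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
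We study the Schr\"odinger operator with a constant magnetic field and a smooth periodic potential in an arbitrary singly or doubly periodic planar domain. For a generic potential whose minimum lies inside the domain, we prove that the rescaled lowest band function comes arbitrarily close to every smooth periodic function as the field increases. Consequently, every Fourier multiplier whose continuous real symbol tends to $+\infty$ is a norm-resolvent homogenisation limit of one and the same structure. For a dense set of potentials the lower spectral edge is exactly degenerate, of every even order, at suitable critical fields. At these fields the structure homogenises, with error $O(\e)$, to the members of any prescribed sequence of positive homogeneous elliptic operators.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in the mathematics of metamaterials is which macroscopic laws a periodic microstructure is able to produce. The spectral approach to homogenisation \cite{Zh,BSu} turns this into a question about the lowest band function $\lambda(k)$ of a periodic operator: the symbol of the effective operator is the leading term of $\lambda$ at its minimum. For $-\Delta+V$ this term is always a positive definite quadratic form \cite{KS}, and a small periodic magnetic potential does not change that \cite{Sh2}. The effective operator is then of the second order.

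A large magnetic potential can make the quadratic form degenerate. Shterenberg gave an example of this and studied its homogenisation \cite{Sh1,Sh3}. Kiselev and Ryadovkin \cite{KR} showed that a \emph{constant} field suffices. They found a tubular quantum graph whose effective operator changes its order from two to four at critical values of the field, and they observed that no higher order occurs in their model. Known general results point towards rigidity. Band extrema of planar operators with periodic coefficients are isolated \cite{FK}, and in the absence of a magnetic field the gap edges are non-degenerate for a generic potential \cite{TY}.

This leaves three questions. Which effective operators can a constant field produce? Does the transition occur for partial differential operators as well as for graphs? Does it require a specially designed structure? We answer them for planar waveguides and crystals. All positive homogeneous elliptic operators occur, and they do so in every periodic domain. Any countable family of them is produced by a single structure when only the field is varied. Moreover, an approximate form of this universality is generic.

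The mechanism is the instability of tunnelling in a strong field $B$. A weak scatterer re-emits a Gaussian wave, so a chain of scatterers with spacing $\ell$ transmits an amplitude $e^{-O(\ell)B}$ per unit length. For small $\ell$ this exceeds the tunnelling in any fixed band-limited potential. The effect goes back to Shklovskii and Efros \cite{SE}; see \cite{Er,Na} for the r\^ole of analyticity in the decay of magnetic eigenfunctions. Closest to our construction is the work of Fefferman, Shapiro and Weinstein \cite{FSW1,FSW2}. They add exponentially small bumps to a deep radial well in order to cancel the hopping coefficient of a double well, and they propose this as a route to nearly flat bands. A fixed double well for which tunnelling vanishes at infinitely many couplings is constructed in \cite{Buck}.

We take the idea of small auxiliary scatterers from these papers. The new step is the simultaneous and exact control of any finite number of hopping coefficients, at a level above all the remaining ones, for a dense class of potentials without symmetry. For this we place the scatterers along minimal geodesics of an auxiliary metric. The estimates use exponential weights in a Bargmann representation, a standard device of microlocal analysis \cite{Ma,Na}, and are proved below.

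Section \ref{sec:prelim} fixes the notation. Sections \ref{sec:fibre} and \ref{sec:heat} contain the weighted estimates, which Section \ref{sec:edge} applies to the ground state and the Green function. Section \ref{sec:graph} constructs the graph that carries the scatterers, and Section \ref{sec:control} uses it to prescribe the band function. Section \ref{sec:degeneracy} passes to potentials independent of the field. Section \ref{sec:hom} concludes with Theorem \ref{thm:main}. In abridged form, the results are as follows.

\begin{theorem*}
Let $\Omega\subset\R^2$ be a connected open set, periodic in $d=1$ or $d=2$ directions. Let $\mathscr U$ be the open set of smooth periodic potentials whose minimum lies inside $\Omega$ (see Section \ref{sec:prelim}). Denote by $\lambda(k;B,V)$ the lowest band function in the constant field $B$, and by $H_\e(B)$ the corresponding $\e$-periodic operator.

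{\rm (i)} For a residual set of $V\in\mathscr U$, each real $f\in C^\infty(\R^d/2\pi\mathbb Z^d)$ is a $C^\infty$ limit of functions $(\lambda(\cdot\,;B_j,V)-\lambda_j)/E_j$, where $B_j\to\infty$, $\lambda_j\in\R$ and $E_j>0$.

{\rm (ii)} Let $P_1,P_2,\dots$ be homogeneous polynomials of degrees $2m_j\ge2$, positive on $\R^d\setminus\{0\}$. For a dense set of $V\in\mathscr U$ there are fields $B_j\to\infty$ and numbers $E_j>0$ such that, for each $j$ and each non-real $z$,
\[
\Big\|\Big(\frac{\e^{2-2m_j}}{E_j}\big(H_\e(B_j)-z_\e\big)-z\Big)^{-1}-J_\e\big(P_j(-i\nabla)-z\big)^{-1}J_\e^*\Big\|=O(\e).
\]
Here $z_\e$ is the lower edge of the spectrum and $J_\e$ is the explicit partial isometry \eqref{eq:J}.
\end{theorem*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Periodic structures}
We identify $\R^2$ with $\C$ and write $x\cdot y=\re(x\bar y)$, $\partial=\partial/\partial z$. Let $\Gamma=\mathbb Z$ if $d=1$ and $\Gamma=\mathbb Z+i\mathbb Z$ if $d=2$. We regard $\R^d$ as the real span of $\Gamma$ and put $\mathcal C=\R^2/\Gamma$. Fix a connected open set $\Omega=\Omega+\Gamma$, for example a curved strip, a thin network or the whole plane.

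Let $\mathscr X$ be the Fr\'echet space of real $C^\infty$ functions on $\mathcal C$. If $d=1$, we require them to be of Schwartz class in $x_2$. Let $\mathscr U$ be the open set of $V\in\mathscr X$ such that
\[
\inf_\Omega V<\inf_{\R^2\setminus\Omega}V,\qquad\text{and also }\ \inf_\Omega V<0\ \text{ if } d=1 .
\]
We call $V\in\mathscr U$ \textbf{regular} if
\begin{enumerate}
\item[(a)] it is band-limited, that is, $V(x)=\int e^{ib\cdot x}d\mu(b)$ for a finite complex measure $\mu$ supported in a disc $|b|\le b_0$;
\item[(b)] its minimum on $\mathcal C$ is attained at a single point, where the Hessian is non-degenerate.
\end{enumerate}
Condition (a) defines a dense subspace of $\mathscr X$, and (b) is open and dense in $\mathscr U$. Hence regular potentials are dense in $\mathscr U$.

\subsection{The operator $H(B,V)$}
A field $B>0$ is \textbf{admissible} if $d=1$, or if $d=2$ and $B\in2\pi\mathbb N$. Only admissible fields are considered. Put
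\[
\cH_0=(-i\nabla-A)^2-B,\qquad A(x)=\tfrac B2(-x_2,x_1),\qquad \cH=\cH_0+V\quad\text{in }L^2(\R^2).
\]
The operator under study is the Dirichlet realisation $H=H(B,V)$ of the same expression in $L^2(\Omega)$. Define
\[
[x,p]=e^{iB\im(x\bar p)/2},\qquad T_pu(x)=[x,p]\,u(x-p),\qquad S_pu(x)=\overline{[x,p]}\,u(x-p).
\]
The magnetic translations $T_p$ commute with $\cH_0$ and with all $S_{p'}$. Moreover,
\begin{equation}\label{eq:wave}
T_pT_{p'}=[p',p]\,T_{p+p'},\qquad e^{ib\cdot x}=T_\beta S_{-\beta},\quad \beta=-ib/B .
\end{equation}
The kernels of $e^{-s\cH_0}$ and of the projection $\Pi$ onto $\ker\cH_0$ are
\[
\cM_s(x,y)=\frac{B\,[x,y]\,e^{-B\coth(Bs)|x-y|^2/4}}{2\pi(1-e^{-2Bs})},\qquad
\Pi(x,y)=\frac B{2\pi}[x,y]\,e^{-B|x-y|^2/4}.
\]

\section{Fibre representation}\label{sec:fibre}

For $\gamma=\gamma_1+i\gamma_2\in\Gamma$ put $\tau_\gamma=T_1^{\gamma_1}T_i^{\gamma_2}=\pm T_\gamma$. This is a representation of $\Gamma$. For $k\in\R^d/2\pi\mathbb Z^d$ let $\mathfrak h_k$ be the space of functions that are square summable over a cell and satisfy $\tau_\gamma u=e^{-ik\cdot\gamma}u$. Put $\Sigma_k=\sum_\gamma e^{ik\cdot\gamma}\tau_\gamma$. The Floquet transform decomposes $\cH$ and $H$ into direct integrals of operators $\cH(k)$ and $H(k)$.

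We write $\lambda(k;B,V)$ for the bottom of the spectrum of $H(k)$. The lowest band is called \textbf{isolated} if this is a simple eigenvalue for all $k$ and the rest of the spectra of the $H(k)$ lies above $\max\lambda$ by a positive margin. The eigenvalue and its eigenprojection $\cP_k$ are then analytic in $k$ and in small complex bounded perturbations of $V$ \cite{Ka}.

\emph{Until the end of Section \ref{sec:control}, $V$ is a fixed regular potential and $B$ is large.} We move the origin to the point of minimum, which only translates $k$, and add a constant so that $V(0)=0$. Then $V$ has a positive lower bound outside any periodic neighbourhood of $\Gamma$. Fix $r_0\le1/4$ with $\{|x|\le r_0\}\subset\Omega$. Positive constants $c,C$ do not depend on $B$ or $k$.

Let $\mathcal F\subset L^2(\R^2)$ be the closed span of the normalised functions $e_n={\rm const}\cdot\bar x^ne^{-B|x|^2/4}$, $n\ge0$. One has $\cH_0e_n=2Bn\,e_n$, and $\mathcal F$ is invariant under $S_p$. For $v\in\mathcal F$ the vector $e^{B|z|^2/4}T_zv$ is antiholomorphic in $z$. Since $T_z^*=T_{-z}$, it follows that
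\[
\langle T_zv,v'\rangle=e^{-B|z|^2/4}\langle v,v'\rangle,\qquad v,v'\in\mathcal F .
\]
Hence $v\mapsto\Sigma_kT_zv$ extends to a map $\mathcal F\to\mathfrak h_k$ of norm at most $2$. For $u\in\mathfrak h_k$ define $F_u(z)\in\mathcal F$ by
\[
\langle F_u(z),v\rangle=(B/2\pi)^{1/2}\langle u,\Sigma_kT_zv\rangle,\qquad v\in\mathcal F .
\]
Then $e^{B|z|^2/4}F_u$ is entire, $\|F_u(z)\|\le B^{1/2}\|u\|$, and $\langle F_u,e_0\rangle=\Pi u$. By \eqref{eq:wave},
\begin{equation}\label{eq:action}
F_{\cH_0u}(z)=\cH_0F_u(z),\qquad F_{Vu}(z)=\int[z,\beta]\,S_{-\beta}F_u(z-\beta)\,d\mu(b).
\end{equation}

A \textbf{weight} is a real periodic function $\psi$, bounded together with its first two derivatives, with $|\nabla\psi|\le1$. Put
\[
\|u\|_\psi=\sup_ze^{B\psi(z)}\|F_u(z)\|,\qquad
\cV(z,w)=\int e^{i(z\bar b+wb)/2}d\mu(b),
\]
and $V_\psi(z)=\cV(z,\bar z-4\partial\psi(z))$. Since $\cV(z,\bar z)=V(z)$, we have $V_\psi=V+O(|\nabla\psi|)$.

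Write $\Pi u=e^{-B|z|^2/4}f$ and $w=\bar z-4\partial\psi(z)$. By Taylor's formula, the holomorphic function $\zeta\mapsto e^{-Bw\zeta/2}f(z+\zeta)$ is bounded by $Ce^{B|z|^2/4-B\psi(z)}\|u\|_\psi$ for $|\zeta|\le B^{-1/2}$. Cauchy's estimate gives, for bounded $\xi$,
\begin{equation}\label{eq:local}
e^{-w\xi/2}f(z+\xi/B)=f(z)+O(B^{-1/2})\,e^{B|z|^2/4-B\psi(z)}\|u\|_\psi .
\end{equation}

\begin{lemma}\label{le:symbol}
Let $u\in\dom\cH(k)$, $\lambda=O(B^{-1})$, $R=(\cH-\lambda)u$ and $\mathfrak n=\|u\|_\psi+\|R\|_\psi$. Then for all $z$
\begin{align}
\|F_u(z)-\Pi u(z)\,e_0\|&\le CB^{-1}e^{-B\psi(z)}\mathfrak n,\label{eq:s1}\\
\Big|e^{-B|z|^2/4}\int e^{iz\bar b/2}f(z+ib/B)\,d\mu(b)-\Pi R(z)\Big|&\le CB^{-1}e^{-B\psi(z)}\mathfrak n,\label{eq:s2}\\
|V_\psi(z)\,\Pi u(z)-\Pi R(z)|&\le CB^{-1/2}e^{-B\psi(z)}\mathfrak n.\label{eq:s3}
\end{align}
In particular, at points where $|V_\psi|\ge c$,
\begin{equation}\label{eq:elliptic}
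e^{B\psi}\|F_u\|\le C\|R\|_\psi+CB^{-1/2}\|u\|_\psi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:action}, $\|Vu\|_\psi\le C\|u\|_\psi$. Consider the identity $\cH_0F_u=F_R-F_{(V-\lambda)u}$. Its component orthogonal to $e_0$ gives \eqref{eq:s1}, because $\cH_0\ge2B$ there. In its $e_0$-component we may then replace $F_u$ by $(\Pi u)e_0$. We have $\langle S_{-\beta}e_0,e_0\rangle=e^{-B|\beta|^2/4}$ and
\[
[z,\beta]\,\Pi u(z-\beta)=e^{-B|\beta|^2/4}e^{-B|z|^2/4}e^{iz\bar b/2}f(z+ib/B).
\]
As $B|\beta|^2=O(B^{-1})$, this proves \eqref{eq:s2}. Inserting \eqref{eq:local} with $\xi=ib$ gives \eqref{eq:s3}.
\end{proof}

\section{The heat kernel}\label{sec:heat}

The next lemma converts bounds on $F_u$ into pointwise bounds with no exponential loss. From now on $t=B^{-1}\log B$.

\begin{lemma}\label{le:heat}
{\rm(i)} If $s\le2t$ and $|x-y|\le1/4$, then
\[
|e^{-s\cH(k)}(x,y)|\le C|\cM_s(x,y)|+Ce^{-B/20}.
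\]
{\rm(ii)} For each weight $\psi$ and each $u\in\mathfrak h_k$,
\[
(e^{-t\cH(k)}u)(y)=\Pi u(y)+O(B^{-1/2})\,e^{-B\psi(y)}\|u\|_\psi .
\]
\end{lemma}

\begin{proof}
Up to sign, the $m$th term of the Dyson series for $e^{-s\cH}$ is the integral, over $s_0+\dots+s_m=s$ and against $\mu^{\otimes m}$, of the kernels
\[
K(x,y)=\int\cM_{s_0}(x,x_1)e^{ib_1\cdot x_1}\cM_{s_1}(x_1,x_2)\cdots e^{ib_m\cdot x_m}\cM_{s_m}(x_m,y)\,dx_1\cdots dx_m .
\]
Without the plane waves the integrand is a Gaussian with integral $\cM_s(x,y)$. Its matrix $Q$ is independent of $x,y$ and has positive definite real part, so the same is true of $Q^{-1}$. Hence
\[
K(x,y)=\cM_s(x,y)\exp\Big(\frac i2\sum_j(z_j\bar b_j+w_jb_j)-\frac12Q^{-1}b\cdot b\Big),
\]
where $z_j,w_j$ are the values of $x_j,\bar x_j$ at the complex stationary point. The equations for $z_j$ are
\[
(\coth Bs_{j-1}+1)(z_j-z_{j-1})+(\coth Bs_j-1)(z_j-z_{j+1})=0,\qquad z_0=x,\quad z_{m+1}=y .
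\]
Both coefficients are positive, so $z_j$ is a convex combination of $x$ and $y$. Likewise $w_j$ is a convex combination of $\bar x$ and $\bar y$. Therefore
\begin{equation}\label{eq:K}
K(x,y)=\alpha\,\cM_s(x,y)\,e^{l(x-y)+l'\overline{(x-y)}},\qquad|\alpha|\le1,\quad|l|,|l'|\le b_0m/2,
\end{equation}
with $\alpha,l,l'$ independent of $x$.

(i) Summation gives $|e^{-s\cH}(x,y)|\le|\cM_s(x,y)|\exp(s\|\mu\|e^{b_0|x-y|})$. The last factor is bounded for $|x-y|\le(\log B)/2b_0$. At larger distances we use the diamagnetic bound $e^{Bs}(4\pi s)^{-1}e^{-|x-y|^2/4s}$. The claim follows by summing over the translates of $y$.

(ii) After a magnetic translation we may take $y=0$. Let $s=t$ and $\epsilon=B(\coth Bt-1)/4=O(B^{-1})$. Comparing the linear terms in the exponents, we rewrite \eqref{eq:K} as
\[
K(x,0)=\alpha'e^{-\epsilon|x-p-p'|^2}(T_pS_{p'}e_0)(x),\qquad|p|+|p'|\le Cm/B .
\]
Here $|\alpha'|\le2\|K(\cdot,0)\|\le2\|\cM_{s_m}(\cdot,0)\|\le C(B+s_m^{-1})^{1/2}$. The factor $e^{-\epsilon|x-p-p'|^2}$ is an average of plane waves over a Gaussian frequency $b$ of variance $O(\epsilon)$. By \eqref{eq:wave}, each of them turns $T_pS_{p'}e_0$ into $T_{p+\beta}v$ with $v\in\mathcal F$, $\|v\|=1$. Thus
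\[
\Big|\int_{\R^2}u\,\overline{K(\cdot,0)}\Big|\le C\big(1+(Bs_m)^{-1/2}\big)e^{Cm}e^{-B\psi(0)}\|u\|_\psi .
\]
The integral of the bracket over the simplex is at most $Ct^m/(m-1)!$. So the terms with $m\ge1$ contribute $O(t)e^{-B\psi(0)}\|u\|_\psi$.

The term with $m=0$ is $1+O(B^{-2})$ times the average of $\langle F_u(\beta),S_{-\beta}e_0\rangle$. By Cauchy's estimate this quantity differs from $\Pi u(0)$ by at most $C|b|e^{|b|}e^{-B\psi(0)}\|u\|_\psi$. The average of $|b|e^{|b|}$ is $O(B^{-1/2})$.
\end{proof}

\section{Analysis near the lower edge of the spectrum}\label{sec:edge}

The trial function $\Sigma_ke_0$ shows that the bottom of the spectrum of $\cH(k)$ is $O(B^{-1})$. The spectrum there is discrete; for $d=1$ the essential spectrum begins at the positive limit of $V$ at infinity. Let $u_k$ be a normalised ground state.

Let $U$ be a closed periodic set disjoint from $\Gamma$. Take a weight $\psi\ge0$ that vanishes near $\Gamma$, is a positive constant on $U$, and is so small in $C^1$ that $|V_\psi|\ge c$ on its support. Then \eqref{eq:elliptic} gives $\|u_k\|_\psi\le B^{1/2}$. By Lemma \ref{le:heat}(ii),
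\begin{equation}\label{eq:decay}
|u_k|\le CB^{1/2}\ \text{ on }\R^2,\qquad|u_k|+|\Pi u_k|\le e^{-c_UB}\ \text{ on }U,\qquad c_U>0.
\end{equation}

We also need a lower bound at a point away from $\Gamma$. Fix $|\omega|=1$ and $r\in(0,r_0/2)$. Let $0\le\chi\le1$ be smooth, equal to $1$ for $|z|\le r/2$ and to $0$ for $|z|\ge r$. For small $a>0$ extend periodically the weight
\begin{equation}\label{eq:psi}
\psi(z)=\tfrac a2\big(\chi(z)\re(\bar\omega z)+(1-\chi(z))\,r\big),\qquad|\psi|\le ar/2 .
\end{equation}
For $|z|\le r/2$ one has $V_\psi(z)=\cV(z,\bar z-a\bar\omega)=V(z)+O(a|z|+a^2)$. Hence $V_\psi$ is bounded away from zero on $\{\dist(z,\Gamma)\ge Ca\}$.

The quadratic part of $V$ can be written as $c|\bar z-\kappa z|^2$ with $|\kappa|<1$. Therefore, as $a\to0$,
\[
a^{-2}V_\psi(a\zeta)\to c\,(\bar\zeta-\kappa\zeta-\bar\omega)(\zeta-\bar\kappa\bar\zeta+\bar\kappa\bar\omega)\qquad\text{in }C^1_{\rm loc}.
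\]
Each factor has one non-degenerate zero, and these zeros are distinct since $|\kappa|<1$. So for small $a$ the function $V_\psi$ has exactly two zeros $q,q'=O(a)$ on $\mathcal C$, and both are non-degenerate. Let $q$ correspond to the first factor. Then
\begin{equation}\label{eq:types}
\re(\bar\omega q)>0,\qquad|\partial_z\cV|<|\partial_w\cV|\ \text{ at }q,\qquad|\partial_z\cV|>|\partial_w\cV|\ \text{ at }q',
\end{equation}
the derivatives being taken at $(z,\bar z-a\bar\omega)$. The last two inequalities are the two signs in H\"ormander's bracket condition.

\begin{lemma}\label{le:coercive}
Let $\psi$ be given by \eqref{eq:psi} with $a$ small. If $\lambda=O(B^{-1})$ and $u\in\dom\cH(k)$, then
\[
\|u\|_\psi\le Ce^{B\psi(q)}|\Pi u(q)|+CB^{1/2}\|(\cH-\lambda)u\|_\psi .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence $B\to\infty$ along which $\|u\|_\psi=1$ and both terms on the right tend to zero. By \eqref{eq:s1}, $e^{B\psi}|\Pi u|\ge1/2$ at some point $z_B$. By \eqref{eq:s3}, $V_\psi(z_B)=O(B^{-1/2})$. After a lattice translation and along a subsequence, $z_B=z_*+O(B^{-1/2})$ with $z_*\in\{q,q'\}$. Put $w_*=\bar z_*-a\bar\omega$ and
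\[
f_B(\zeta)=e^{B\psi(z_*)-B|z_*|^2/4-\sqrt B\,w_*\zeta/2}\,f\big(z_*+\zeta/\sqrt B\big).
\]
As $\psi$ is linear near $z_*$, the value of $e^{B\psi}|\Pi u|$ at $z_*+\zeta/\sqrt B$ is $e^{-|\zeta|^2/4}|f_B(\zeta)|$. A subsequence of $f_B$ thus converges locally uniformly to an entire function $f_\infty\not\equiv0$ with $|f_\infty|\le e^{|\zeta|^2/4}$. By \eqref{eq:s2},
\[
\int e^{i(z_*\bar b+w_*b)/2}\,e^{i\zeta\bar b/(2\sqrt B)}f_B\big(\zeta+ib/\sqrt B\big)\,d\mu(b)=o(B^{-1/2}).
\]
Since $\cV(z_*,w_*)=0$, the terms of order $B^{-1/2}$ give
\[
\zeta f_\infty\,\partial_z\cV(z_*,w_*)+2f_\infty'\,\partial_w\cV(z_*,w_*)=0 .
\]
Hence $\partial_w\cV\ne0$ and $f_\infty=f_\infty(0)\exp\big(-\zeta^2\partial_z\cV/(4\partial_w\cV)\big)$. If $z_*=q'$, this contradicts the growth bound, by \eqref{eq:types}. If $z_*=q$, it contradicts $f_\infty(0)=0$.
\end{proof}

Introduce the functions
\[
\eta_{p,p'}(\xi)=\exp\big(\tfrac i2\im(\bar p\xi)+\tfrac12\overline{(p'-p)}\,\xi\big),\qquad|\xi|\le1 .
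\]
They describe $\Pi$ on the scale $B^{-1}$:
\begin{equation}\label{eq:Pi}
\Pi(p+\xi/B,\,p'+\xi'/B)=\Pi(p,p')\,\eta_{p,p'}(\xi)\,\overline{\eta_{p',p}(\xi')}\,\big(1+O(B^{-1})\big).
\end{equation}

\begin{proposition}\label{pr:ground}
There are $c_0=c_0(V,r_0)>0$, a number $\lambda_*=O(B^{-1})$ and a normalised function $\varphi\in C_0^\infty(\{|x|<r_0\})$ with the following properties.

{\rm(i)} The lowest eigenvalue of $H(k)$ is simple and equals $\lambda_*+O(e^{-c_0B})$. It has a normalised eigenfunction $\varphi_k$ with $\|\varphi_k-\Sigma_k\varphi\|=O(e^{-c_0B})$. The rest of the spectrum lies above $\lambda_*+e^{-o(B)}$. Also, $\int|x|^2|\varphi|^2=O(B^{-1})$.

{\rm(ii)} For $\psi,q$ as above there is $\nu\in\C$ such that $ce^{-arB}\le|\nu|\le e^{-cB}$ and
\[
|\varphi(x)|\le C|\nu|e^{-B(\psi(x)-\psi(q))},\qquad\varphi(q+\xi/B)=\nu\big(\eta_{q,q-a\omega}(\xi)+o(1)\big).
\]
\end{proposition}

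\begin{proof}
Suppose that $\|u\|=1$ and $\langle\cH(k)u,u\rangle=O(B^{-1})$. Then $\|u-\Pi u\|=O(B^{-1})$ and $\int V|u|^2=O(B^{-1})$. So most of the mass of $\Pi u$ lies in the disc $|x|<r_0$, whence
\begin{equation}\label{eq:lower}
\|u\|_\psi\ge ce^{-arB/2}.
\end{equation}
Suppose that the first two min-max values of $\cH(k)$ differ by $\Delta\le B^{-1}$. Choose a normalised $u$ in the span of the corresponding eigenfunctions with $\Pi u(q)=0$. Lemma \ref{le:coercive} and \eqref{eq:lower} give $\Delta\ge cB^{-1}e^{-arB}$. Since $a$ is arbitrarily small, the gap above the lowest eigenvalue of $\cH(k)$ is at least $e^{-o(B)}$, uniformly in $k$.

Let $\lambda_*$ be the minimum over $k$ of this eigenvalue, attained at $k_0$. Multiply $u_{k_0}$ by a fixed cut-off supported in $|x|<r_0$ and equal to $1$ for $|x|\le r_0/2$. The product has norm $1+o(1)$; let $\varphi$ be its normalisation. By \eqref{eq:decay} and the Caccioppoli inequality, $\|(\cH-\lambda_*)\varphi\|\le e^{-cB}$. Thus $\Sigma_k\varphi$ is a quasimode of $H(k)$ for every $k$. The min-max values of $H(k)$ are not smaller than those of $\cH(k)$, and (i) follows.

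By Lemma \ref{le:coercive}, $\|u_{k_0}\|_\psi\le Ce^{B\psi(q)}|\Pi u_{k_0}(q)|$. Let $\nu$ be $\Pi u_{k_0}(q)$ times the normalising factor. The bounds on $|\nu|$ follow from \eqref{eq:lower} and \eqref{eq:decay}. The two formulae follow from Lemma \ref{le:heat}(ii) and \eqref{eq:local}.
\end{proof}

Put $G_k(\lambda)=(H(k)-\lambda)^{-1}(1-\cP_k)$, so that $\|G_k(\lambda_*)\|\le e^{o(B)}$.

\begin{proposition}\label{pr:green}
Let $U\subset\Omega\setminus\Gamma$ be periodic and compact modulo $\Gamma$. For each small $\rho>0$ there are $c_1>0$ and a kernel $g(x,y)$, $y\in U$, supported in $|x-y|\le\rho$, with the following properties. The kernel does not depend on $k$, the integral operator $g$ commutes with all $\tau_\gamma$, and
\begin{equation}\label{eq:par}
\|(G_k(\lambda_*)-g)\mathbf 1_U\|_{\mathfrak h_k\to\mathfrak h_k}\le e^{-c_1B}.
\end{equation}
Moreover, with a cut-off $\chi_\rho$ equal to $1$ for $|x-y|\le\rho/2$,
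\begin{equation}\label{eq:green}
g(x,y)=\chi_\rho(x-y)\,\Pi(x,y)\Big(\frac1{\cV(x,\bar y)}+O(B^{-1/2})\big|\log|x-y|\big|\Big).
\end{equation}
\end{proposition}

\begin{proof}
We work first in $\mathfrak h_{k_0}$. Let $G$ be the reduced resolvent of $\cH(k_0)$ at $\lambda_*$, and let $\cP$ be the projection onto $u_{k_0}$. Then
\begin{equation}\label{eq:split}
G=\int_0^{2t}e^{-s(\cH-\lambda_*)}ds-2t\cP+e^{2t\lambda_*}e^{-t\cH}Ge^{-t\cH}.
\end{equation}
Take $\rho$ small, with $\rho^2<c_U/2$, and let $y\in U$, $|x-y|\le\rho$. By Lemma \ref{le:heat}(i) and \eqref{eq:decay}, the kernel of the first two terms is $O(t)|\Pi(x,y)|\,|\log|x-y||$. Here we use $|\cM_s|\le C|\Pi|$ for $Bs\ge1$, and $|\cM_s|\le C|\Pi|(Bs)^{-1}e^{-c|x-y|^2/s}$ for $Bs\le1$.

For the last term fix a smooth function $\vartheta(s)\le s^2/4$, equal to $s^2/4$ on $[0,1]$ and to $-1$ on $[2,\infty)$. Consider the weights
\[
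\psi_y(z)=\rho^2\vartheta\big(\dist(z-y,\Gamma)/\rho\big)=\psi_z(y).
\]
Let $u=Ge^{-t\cH}\delta_y$, so that
\[
R=(\cH-\lambda_*)u=e^{-t\cH}\delta_y-e^{-t\lambda_*}\overline{u_{k_0}(y)}\,u_{k_0}.
\]
The second summand has $\psi_y$-norm $O(1)$. For the first, apply Lemma \ref{le:heat}(ii) with the weight $\psi_z$ to the function $\Sigma_{k_0}T_zv$, whose $\psi_z$-norm is at most $CB^{1/2}\|v\|$. By the definition of $F_R$ and self-adjointness, this yields $\|R\|_{\psi_y}\le CB$ and
\[
\Pi R(z)=\Pi(z,y)+O(B^{1/2})e^{-B\psi_y(z)},\qquad|z-y|\le2\rho .
\]
On the disc $|z-y|\le2\rho$ we have $|V_{\psi_y}|\ge c$, so \eqref{eq:elliptic} applies. Outside this disc and its translates, $e^{B\psi_y}\|F_u\|\le e^{-\rho^2B+o(B)}$. Hence $\|u\|_{\psi_y}\le CB$.

For $|x-y|\le\rho$ one has $V_{\psi_y}(x)=\cV(x,\bar y)$ and $Be^{-B\psi_y(x)}=2\pi|\Pi(x,y)|$. So \eqref{eq:s3} and Lemma \ref{le:heat}(ii) give
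\[
(e^{-t\cH}u)(x)=\Pi(x,y)\big(\cV(x,\bar y)^{-1}+O(B^{-1/2})\big).
\]
Thus $g(x,y)=\chi_\rho(x-y)G(x,y)$, with $\chi_\rho$ supported in $|x-y|\le3\rho/4$, satisfies \eqref{eq:green}.

Finally, $G(x,y)$ is exponentially small for $\rho/4\le|x-y|\le\rho$. By the Caccioppoli inequality and \eqref{eq:decay}, $(\cH-\lambda_*)g(\cdot,y)-\delta_y$ is $O(e^{-cB})$ in $L^2$. For small $\rho$ the support of $g(\cdot,y)$ lies in $\Omega$ and away from $\Gamma$. So in every fibre
\[
(H(k)-\lambda_*)g\mathbf 1_U=\mathbf 1_U+O(e^{-cB}),\qquad\cP_kg\mathbf 1_U=O(e^{-cB}).
\]
Applying $G_k(\lambda_*)$ to the first relation gives \eqref{eq:par}.
\end{proof}

\section{The graph $\cG$}\label{sec:graph}

Each hopping coefficient will have its own chain of scatterers. In the plane the chains must cross, and a wave can change chains at a crossing. We therefore lay the chains along minimal geodesics, so that such a change always lengthens the route.

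Fix $N\ge1$. Choose a smooth periodic function $\sigma\ge1$ on $\Omega$ such that the metric $\sigma|dx|$ is complete. Increase $\sigma$ inside the discs $|x-\gamma|<r_0$, $\gamma\in\Gamma$, until the distance from the centre to the boundary circle exceeds the length of that circle. Then no shortest geodesic between two lattice points passes through a third one.

For $n\in\Gamma\setminus\{0\}$ let $\cG_n$ be a shortest geodesic from $0$ to $n$, of length $L_n\ge|n|$. We choose $\cG_{-n}$ to be $\cG_n-n$ reversed. Consider the finite symmetric set
\[
\cN=\Big\{n\in\Gamma\setminus\{0\}:\ L_n\le\max_{0<|n'|\le N}L_{n'}\Big\}.
\]
On $\mathcal C$ each $\cG_n$ is a geodesic loop ending at its first return to the base point. A geodesic is determined by any of its tangent vectors. Hence no loop overlaps itself, and loops with $n\ne\pm n'$ have no common arc. The loops with $n\in\cN$ thus have finitely many intersections and self-intersections.

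Choose $|\omega|=1$ such that $-\omega$ is not the initial direction of any $\cG_n$, $n\in\cN$. Translate the metric and the geodesics by a small positive multiple $h$ of $\omega$, keeping the notation. The set $\cG'=\bigcup_{n\in\cN}(\cG_n+\Gamma)$ then lies in $\Omega$ and meets the segment $[0,h]$ only at $h$. The same is true of $[q,h]$ for $q$ close to $0$. Put
\[
\cG=\cG'\cup\big([q,h]+\Gamma\big).
\]
This is a periodic graph whose vertices are the crossings and the points of $\{q,h\}+\Gamma$.

Let $L_0$ be the $\sigma$-length of $[q,h]$. For $n\ne0$, every curve in $\cG$ from $q$ to $q+n$ has length at least $L_n+2L_0$. For $n\in\cN$ equality holds only for the curve
\begin{equation}\label{eq:curve}
[q,h]\cup\cG_n\cup[h+n,q+n].
\end{equation}
Indeed, in the case of equality the part between $h$ and $h+n$ is a shortest geodesic. It starts along some $\cG_{n'}$ and so follows $\cG_{n'}$. Neither of them has interior points in $h+\Gamma$, so $n'=n$.

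For small $\ell>0$ divide each edge of $\cG$, periodically, into $\lceil\ell^{-1}\int\sigma^{-1}|dx|\rceil$ arcs with equal values of $\int\sigma^{-1}|dx|$. The vertices and the points of division are called \textbf{sites}. Consecutive sites are at distance $(1+o(1))\ell\sigma$ as $\ell\to0$. A \textbf{path} is any finite sequence of sites. Its \textbf{cost} is the sum over its steps of
\begin{equation}\label{eq:cost}
D(p,p')=|p-p'|^2+\tfrac12\ell^2\big(\sigma(p)^2+\sigma(p')^2\big)\ge\ell\,|p-p'|\big(\sigma(p)+\sigma(p')\big).
\end{equation}
Let $D_n$ be the least cost of a path from $q$ to $q+n$. Paths attaining it are called minimal.

\begin{lemma}\label{le:paths}
The following holds for all small $\ell$, with $C$ independent of $\ell$.

{\rm(i)} $\max_{n\in\cN}D_n\le C\ell$ and $\max_{n\in\cN}D_n<\min_{n\notin\cN\cup\{0\}}D_n$.

{\rm(ii)} For $n\in\cN$ there are consecutive sites $p_n^-,p_n,p_n^+$ on $\cG_n$, with $p_{-n}=p_n-n$ and $p_{-n}^\pm=p_n^\mp-n$. The orbits $p_n+\Gamma$ are distinct for distinct pairs $\pm n$. Each minimal path from $q$ to $q+n$ visits the union of these orbits exactly once, by the steps $p_n^-\to p_n\to p_n^+$.

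{\rm(iii)} Each site $p$ with $|p|\le r_0$ is joined to $q$ by a path of cost at most $C\ell|p-q|$.
\end{lemma}

\begin{proof}
A path through the consecutive sites of a curve costs $(2+o(1))\ell$ times the $\sigma$-length of the curve. Since $\cG$ is connected, this proves (iii). It also gives $D_n\le2\ell(L_n+2L_0+o(1))$ for $n\in\cN$.

Conversely, a path of cost $O(\ell)$ has steps $O(\ell^{1/2})$ and, by \eqref{eq:cost}, bounded length. As $\ell\to0$, the corresponding polygonal lines converge along a subsequence to a curve in $\cG$. By \eqref{eq:cost} its $\sigma$-length is at most the lower limit of the cost divided by $2\ell$. Together with $D_n\ge2\ell|n|$, this proves (i). It also shows that for $n\in\cN$ the minimal paths converge to the curve \eqref{eq:curve}.

For each pair $\pm n$ fix a point of $\cG_n$ that is not a vertex, and let $p_n$ be a nearest site. The curve \eqref{eq:curve} passes through this point once, and avoids all the other chosen points and their translates. A minimal path does not repeat a site. Near $p_n$ it does not skip one either, since inserting a skipped site $p$ between $p'$ and $p''$ changes the cost by
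\[
\ell^2\sigma(p)^2-2(p-p')\cdot(p''-p)\le(-1+o(1))\,\ell^2\sigma(p)^2<0 .
\]
This proves (ii).
\end{proof}

\section{Control of the band function}\label{sec:control}

Let $\mathscr T_N$ be the set of real trigonometric polynomials $f=\sum_{0<|n|\le N}f_ne^{in\cdot k}$ with $\sup|f|\le N$.

Later we shall need to preserve finitely many conditions on the potential. A \textbf{constraint} at $V$ is a holomorphic map $\Psi$ from a neighbourhood of $V$ in $L^\infty(\mathcal C)$ to some $\C^J$, $J\ge0$, with the following properties. It is real on real potentials, $\Psi(V)=0$, and its differential at $V$ is given by integration against $J$ linearly independent functions in $L^1(\Omega/\Gamma)$.

\begin{theorem}\label{th:control}
Let $V$ be regular, $\Psi$ a constraint at $V$, and $N\ge1$. There is $\delta>0$ such that for all large admissible $B$ there exist $E>0$ and an analytic family of real potentials $W_f\in C_0^\infty(\Omega/\Gamma)$, $f\in\mathscr T_N$, with the following properties. Their supports lie in a compact set independent of $B$, one has $\Psi(V+W_f)=0$, and the lowest band of $H(B,V+W_f)$ is isolated. Moreover,
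\[
\lambda(k;B,V+W_f)=\lambda_f+E\big(f(k)+\varrho_f(k)\big),
\]
where $\lambda_f$ is a constant and, for every $j$,
\[
\|W_f\|_{C^j}+\|\varrho_f\|_{C^j}+\|\partial_f\varrho_f\|_{C^j}\le C_je^{-\delta B}.
\]
The rest of the spectrum lies above $\lambda_f+e^{\delta B}E$, and the eigenprojections satisfy
\begin{equation}\label{eq:proj}
\sup_{k\in[-\pi,\pi]^d}\|\cP_k-e^{ik\cdot x}\cP_0e^{-ik\cdot x}\|\le CB^{-1/2}.
\end{equation}
\end{theorem}

\begin{proof}
The set $\mathscr T_N$ is invariant under translations in $k$, so our choice of origin is harmless.

\smallskip
1) \emph{Choice of parameters.} Take $\cG'$, $\omega$ and $h$ from Section \ref{sec:graph}. The closed set $\cG'\cup([0,h]+\Gamma)$ has measure zero. So there are $J$ real functions in $C_0^\infty(\Omega/\Gamma)$, supported in a compact set $\mathcal Z$ disjoint from it, on whose span $d\Psi(V)$ is invertible. By the implicit function theorem, for each small complex $W\in L^\infty$ there is $Z(W)=O(\|W\|_\infty)$ in this span with
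\begin{equation}\label{eq:Z}
\Psi\big(V+W+Z(W)\big)=0 .
\end{equation}
The map $Z$ is holomorphic and commutes with complex conjugation.

Choose $r$ so that the disc $|x|\le r$ misses $\cG'\cup\mathcal Z$. Then choose $a$ in \eqref{eq:psi} small, with $ar<c_0/4$. This determines $q$ and $\cG$. The graph $\cG$ misses $\mathcal Z$ and, by \eqref{eq:types}, also $\Gamma$. One has $\psi=ar/2$ on $\cG'\cup\mathcal Z$, and $\psi\ge\frac a2\min\{\re(\bar\omega x),r\}$ on $[q,h]$. Hence
\begin{equation}\label{eq:grow}
\psi(x)-\psi(q)\ge c|x-q|,\qquad x\in\cG\cup\mathcal Z,\quad|x|\le r_0 .
\end{equation}
Apply Proposition \ref{pr:green} to a small closed neighbourhood $U$ of $\cG\cup\mathcal Z$, with $\rho<a$ and $2\rho<\dist(\cG,\mathcal Z)$. The spacing $\ell$ is chosen small after all these parameters, and $B$ is chosen last. We take
\[
W(x)=2\pi B\sum_pe^{-B\ell^2\sigma(p)^2/4}\,w_p\big(B(x-p)\big),
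\]
where the sum is over all sites. The profiles $w_p=w_{p+\gamma}$ are supported in the unit disc and are bounded in every $C^j$, uniformly in $B$. They may be complex for now. Clearly $\|W\|_{C^j}\le C_jB^{j+1}e^{-B\ell^2/4}$.

\smallskip
2) \emph{The perturbed eigenvalue.} The norm of $W'=W+Z(W)$ is much smaller than the gap in Proposition \ref{pr:ground}. So the lowest eigenvalue of $H(k)$ continues to a simple eigenvalue $\lambda(k)$ of $H(k)+W'$, holomorphic in $W$. The Schur complement formula reads
\[
\lambda(k)=\lambda(k;B,V)+\sum_{m\ge0}(-1)^m\big\langle W'\big(G_k(\lambda(k))W'\big)^m\varphi_k,\varphi_k\big\rangle .
\]
By Proposition \ref{pr:ground} and \eqref{eq:grow}, the norm of $\varphi_k$ on the support of $W'$ is $O(|\nu|)$. Also $e^{-c_0B}\le C|\nu|^2e^{-c_0B/2}$. Hence $\lambda(k)-\lambda_*=O(|\nu|^2)$, which is exponentially small.

We may therefore replace $G_k(\lambda(k))$ by $G_k(\lambda_*)$ and then by $g$. We also replace $\varphi_k$ by $\Sigma_k\varphi$ and $\lambda(k;B,V)$ by $\lambda_*$. The total error is $O(|\nu|^2e^{-c_2B})$, where $c_2>0$ \emph{does not depend on $\ell$}. Terms containing both $W$ and $Z(W)$ now vanish, because $g$ has range $\rho$. Terms containing only $Z(W)$ are absorbed in the error, by \eqref{eq:grow}. Thus
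\begin{equation}\label{eq:expansion}
\lambda(k)=\lambda_*+\sum_{n\in\Gamma}t_ne^{in\cdot k}+O(|\nu|^2e^{-c_2B}),\qquad
t_n=\sum_{m\ge0}(-1)^m\langle W(gW)^m\tau_n\varphi,\varphi\rangle_{L^2(\R^2)} .
\end{equation}

\smallskip
3) \emph{The profiles.} Choose a unimodular function $\theta$ on the sites such that $\tau_\gamma\theta=\theta$ for all $\gamma$ and $\theta(q)=1$. Call sites $p\ne p'$ neighbours if $|p-p'|\le\rho/4$. For neighbours put
\[
\alpha_{p,p'}=-\overline{\theta(p)}\,[p,p']\,\theta(p')\big/\cV(p,\overline{p'}).
\]
These numbers are periodic and bounded above and below in modulus, and $\alpha_{p',p}=\overline{\alpha_{p,p'}}$. Order each pair of neighbours periodically. If $p$ precedes $p'$, put $\widehat\eta_{p,p'}=\alpha_{p,p'}\eta_{p,p'}$ and $\widehat\eta_{p',p}=\eta_{p',p}$. For $p\in q+\Gamma$ we count $p-a\omega$ as one more neighbour of $p$, with $\widehat\eta=\eta$. It differs from the others since $\rho<a$.

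At each site define a matrix indexed by its neighbours,
\[
\Theta_p(p',p'')=\int w_p(\xi)\,\overline{\widehat\eta_{p,p'}(\xi)}\,\widehat\eta_{p,p''}(\xi)\,d\xi .
\]
The products in the integrand are non-zero multiples of the distinct exponentials
\[
\exp\big(\tfrac12(p'-p)\bar\xi+\tfrac12\overline{(p''-p)}\,\xi\big).
\]
These are linearly independent on the unit disc and do not depend on $B$. So $\Theta_p$ can be prescribed arbitrarily, by a profile that depends on it linearly and boundedly. We can arrange that the adjoint matrix corresponds to the conjugate profile. Set all entries equal to $1$, except for
\[
\Theta_{p_n}(p_n^-,p_n^+)=\zeta_n,\qquad n\in\cN,
\]
and their translates. Here $\zeta$ ranges over the unit polydisc in $\C^{\cN}$. The potential $W$ is real if $\zeta_{-n}=\overline{\zeta_n}$.

\smallskip
4) \emph{The coefficients $t_n$.} Expanding $W$ writes $t_n$ as a sum over paths $(p^0,\dots,p^m)$ with $|p^0|,|p^m-n|\le r_0$ and steps at most $\rho$. Define the total cost of such a path as its cost plus $\iota(p^0)+\iota(p^m-n)$, where
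\[
\iota(p)=4\big(\psi(p)-\psi(q)\big)+\tfrac12\ell^2\sigma(p)^2 .
\]
By Proposition \ref{pr:ground}(ii) and \eqref{eq:green}, a path of total cost $\Lambda$ contributes at most
\[
C_\ell^{m+1}B^{-1}|\nu|^2e^{-B\Lambda/4}.
\]
This includes paths with equal consecutive sites, since the logarithm in \eqref{eq:green} is integrable. Counting all $n$ together, there are at most $C_\ell^{m+1}$ paths with $m$ steps, and each has $\Lambda\ge m\ell^2$. So only finitely many paths have total cost below any given bound. Any family of paths with total costs at least $\Lambda$ contributes $O(B^{-1}|\nu|^2e^{-B\Lambda/4})$.

For small $\ell$, \eqref{eq:grow} and Lemma \ref{le:paths}(iii) show that a path with $p^0\ne q$ becomes strictly cheaper when prolonged to $q$. The same holds at the other end. Hence for $n\ne0$ the least total cost is $D_n+\ell^2\sigma(q)^2$, and it is attained exactly on the minimal paths.

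Let $n\in\cN$. The steps of a minimal path are $O(\ell^{1/2})$, so they join neighbours. Proposition \ref{pr:ground}(ii) gives
\[
\tau_n\varphi(q+n+\xi/B)=\theta(q+n)\,\nu\big(\eta_{q+n,q+n-a\omega}(\xi)+o(1)\big).
\]
By \eqref{eq:Pi} and \eqref{eq:green}, the factors $\theta$ telescope and the path contributes
\[
\frac{2\pi}B|\nu|^2e^{-B(D_n+\ell^2\sigma(q)^2)/4}\Big(\prod_{j=0}^m\Theta_{p^j}(p^{j-1},p^{j+1})+o(1)\Big),
\]
where $p^{-1}$ and $p^{m+1}$ are the additional neighbours. By Lemma \ref{le:paths}(ii) the product equals $\zeta_n$. Let $E_n=E_{-n}$ be the prefactor multiplied by the number of minimal paths. Then, uniformly in $\zeta$,
\[
t_n=E_n\big(\zeta_n+o(1)\big),\qquad n\in\cN .
\]

By Lemma \ref{le:paths}(i) there is $D_*=O(\ell)$ strictly between $\max_{n\in\cN}D_n$ and $\min_{n\notin\cN\cup\{0\}}D_n$. Fix $\ell$ so small that $D_*+\ell^2\sigma(q)^2<c_2$, and put
\[
E=|\nu|^2e^{-B(D_*+\ell^2\sigma(q)^2)/4}.
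\]
For some $\delta>0$ we obtain from \eqref{eq:expansion}
\begin{equation}\label{eq:final}
\lambda(k)=\lambda_*+t_0+\sum_{n\in\cN}t_ne^{in\cdot k}+O(Ee^{-2\delta B}),\qquad E=o(E_n),\quad n\in\cN .
\end{equation}

\smallskip
5) \emph{Exact tuning.} Let $\widehat\lambda_n(\zeta)$ be the Fourier coefficients of $\lambda$. The holomorphic map $\zeta\mapsto(\widehat\lambda_n/E_n)_{n\in\cN}$ tends to the identity uniformly on the unit polydisc. By Cauchy's estimate and the contraction principle, it has a holomorphic inverse on the polydisc of radius $1/4$. By uniqueness the inverse preserves the condition $\zeta_{-n}=\overline{\zeta_n}$.

So we can solve $\widehat\lambda_n(\zeta)=Ef_n$, $n\in\cN$, holomorphically for $f$ in a fixed bounded complex neighbourhood of $\mathscr T_N$. Here $f_n=0$ for $|n|>N$. Put $W_f=W+Z(W)$ and $\lambda_f=\widehat\lambda_0$. The Fourier coefficients of $\varrho_f$ vanish on $\cN\cup\{0\}$, so \eqref{eq:final} gives $\sup|\varrho_f|\le Ce^{-2\delta B}$.

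Replacing $k$ by $k+k'$ amounts to adding $2k'\cdot(-i\nabla-A)+k'\cdot k'$ to the operator. As the gap is at least $e^{-o(B)}$, the function $\lambda$ is holomorphic and bounded in a strip of width $e^{-o(B)}$. Since $E\ge e^{-CB}$, the $n$th Fourier coefficient of $\varrho_f$ is at most
\[
C\min\big\{e^{-2\delta B},\ \exp(CB-|n|e^{-o(B)})\big\}.
\]
Summation gives $\|\varrho_f\|_{C^j}\le C_je^{-\delta B}$. Cauchy's estimate gives the same bound for $\partial_f\varrho_f$.

Finally, $E\le e^{-cB}$ and $W_f$ is exponentially small, so the claims about the rest of the spectrum hold after decreasing $\delta$. The estimate \eqref{eq:proj} follows, for any choice of origin, from Proposition \ref{pr:ground}(i) and the identity $e^{ik\cdot x}\Sigma_{k'}\varphi=\Sigma_{k+k'}(e^{ik\cdot x}\varphi)$.
\end{proof}

\section{Degeneracy of the lower edge}\label{sec:degeneracy}

The perturbation in Theorem \ref{th:control} depends on $B$. It tends to zero in $\mathscr X$, and this allows us to pass to fixed potentials.

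\begin{theorem}\label{th:generic}
There is a residual set $\mathscr R\subset\mathscr U$ with the following property. Let $V\in\mathscr R$, let $f\in C^\infty(\R^d/2\pi\mathbb Z^d)$ be real, and let $j\in\mathbb N$. Then there are an admissible $B>j$ and numbers $\lambda_0\in\R$, $E>0$ such that the lowest band of $H(B,V)$ is isolated, the rest of the spectrum lies above $\lambda_0+jE$, and
\[
\Big\|\frac{\lambda(\cdot\,;B,V)-\lambda_0}E-f\Big\|_{C^j}<\frac1j,\qquad
\sup_{k\in[-\pi,\pi]^d}\|\cP_k-e^{ik\cdot x}\cP_0e^{-ik\cdot x}\|<\frac1j .
\]
\end{theorem}

\begin{proof}
For given $f$ and $j$, the set of $V$ for which such $B,\lambda_0,E$ exist is open, by perturbation theory. If $f$ is a trigonometric polynomial, Theorem \ref{th:control} with $J=0$ shows that its closure contains all regular potentials; the mean of $f$ is absorbed in $\lambda_0$. Let $\mathscr R$ be the intersection of these open dense sets over all $j$ and over a countable family of trigonometric polynomials dense in $C^\infty$.
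\end{proof}

\begin{theorem}\label{th:exact}
Let $P_1,P_2,\dots$ be homogeneous polynomials of degrees $2m_j\ge2$, positive on $\R^d\setminus\{0\}$. There is a dense set $\mathscr D\subset\mathscr U$ such that each $V\in\mathscr D$ has admissible fields $B_j\to\infty$ with the following property. The lowest band of $H(B_j,V)$ is isolated and, for $k\in[-\pi,\pi]^d$,
\begin{equation}\label{eq:edge}
c_j|k|^{2m_j}\le\lambda(k;B_j,V)-\lambda(0;B_j,V)=E_jP_j(k)+O(|k|^{2m_j+1}),
\end{equation}
where $c_j,E_j>0$.
\end{theorem}

\begin{proof}
Start from any regular potential and the void constraint. Suppose that we have reached a potential $V\in\mathscr U$ satisfying (b), together with a constraint $\Psi$ at $V$ built as below.

We first make $V$ regular. Band-limited functions are dense in $\mathscr X$, so the corrections in \eqref{eq:Z} may be chosen band-limited. Taking $W$ small with $V+W$ band-limited, we obtain a regular potential arbitrarily close to $V$ at which $\Psi$ is still a constraint. Denote it by $V$ again.

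Let $P=P_j$, $m=m_j$ and
\[
f^0(k)=P(\sin k_1,\dots,\sin k_d)+\sum_{i=1}^d(1-\cos k_i)^{m+1}.
\]
Then $f^0\ge c|k|^{2m}$ on $[-\pi,\pi]^d$ and $f^0=P+O(|k|^{2m+1})$. Let $\mathcal Jf$ be the collection of derivatives of $f$ at $0$ of orders $1,\dots,2m$. Take $N$ so large that $f^0$ minus its mean is interior to $\mathscr T_N$ and $\mathcal J$ is surjective on the span of $\mathscr T_N$.

Apply Theorem \ref{th:control} with a large field $B_j>j$ and put $E_j=E$. The map $f\mapsto\mathcal J(f+\varrho_f)$ is $C^1$-close to $\mathcal J$. So there is $f$, close to $f^0$ minus its mean, at which this map equals $\mathcal JP$ and has surjective differential. At the potential $V'=V+W_f$, the function $(\lambda-\lambda(0))/E_j$ has the same Taylor polynomial of degree $2m$ as $f^0$ and is close to $f^0$ in $C^{2m+1}$. This implies \eqref{eq:edge}.

Define
\[
\Psi_j(\widetilde V)=E_j^{-1}\mathcal J\lambda(\cdot\,;B_j,\widetilde V)-\mathcal JP .
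\]
This map is holomorphic near $V'$. At real potentials its differential is integration against $k$-derivatives of $E_j^{-1}|\varphi_k|^2$, which lie in $L^1$; here $\varphi_k$ is the normalised ground state. The differential $d\Psi(V')$ is surjective because $V'$ is close to $V$. The tangent vectors to the family $V+W_f$ lie in its kernel, and $d\Psi_j(V')$ is surjective on them. Hence $(\Psi,\Psi_j)$ is a constraint at $V'$, and the induction continues.

There is a closed neighbourhood of $V'$ in $\mathscr U$ in which the band stays isolated and $\Psi_j=0$ implies \eqref{eq:edge}. Each later change can be made arbitrarily small in $\mathscr X$. So we can make the potentials converge to a point of all these neighbourhoods, as close to the initial potential as we wish. All $\Psi_j$ vanish at the limit by continuity.
\end{proof}

\section{Homogenisation of the $\e$-periodic structure}\label{sec:hom}

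We contract the structure by the factor $\e$ and keep the flux per cell fixed, as in \cite{KR}. The resulting Dirichlet operator in $L^2(\e\Omega)$ is
\[
H_\e(B)=(-i\nabla-\e^{-2}A)^2-\e^{-2}B+\e^{-2}V(x/\e).
\]
A dilation makes it unitarily equivalent to $\e^{-2}H(B,V)$.

Suppose that the lowest band is isolated, and let $\varphi_0$ be the normalised ground state of $H(0)$. For $v\in L^2(\R^d)$ let $v_\e$ be obtained by restricting the Fourier transform of $v$ to $[-\pi/\e,\pi/\e]^d$. Define $J_\e:L^2(\R^d)\to L^2(\e\Omega)$ by
\begin{equation}\label{eq:J}
(J_\e v)(x)=\e^{d/2-1}\varphi_0(x/\e)\,v_\e(x),
\end{equation}
where for $d=1$ the function $v_\e$ depends on $x_1$ only. After the dilation, $J_\e$ sends the frequency $k/\e$ to the unit vector $e^{ik\cdot x}\varphi_0\in\mathfrak h_k$. It is therefore a partial isometry. For a real function $P$ and non-real $z$, the operator $J_\e(P(-i\nabla)-z)^{-1}J_\e^*$ has the fibres
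\begin{equation}\label{eq:f1}
\big(P(k/\e)-z\big)^{-1}e^{ik\cdot x}\cP_0e^{-ik\cdot x},\qquad k\in[-\pi,\pi]^d .
\end{equation}
On the other hand, let $\lambda_0\in\R$ and $E>0$, and let the rest of the spectrum lie above $\lambda_0+\Delta$, $\Delta>0$. The resolvent of $E^{-1}(\e^2H_\e(B)-\lambda_0)$ has the fibres
\begin{equation}\label{eq:f2}
\Big(\frac{\lambda(k)-\lambda_0}E-z\Big)^{-1}\cP_k+O(E/\Delta).
\end{equation}
Comparing the two expressions gives the main result.

\begin{theorem}\label{thm:main}
The following statements hold uniformly for $z$ in compact subsets of $\C\setminus\R$.

{\rm(i)} Let $V$ belong to the residual set $\mathscr R$. Let $P:\R^d\to\R$ be continuous and tend to $+\infty$ at infinity, and let $\e_j\to0$. Then there are admissible $B_j\to\infty$ and numbers $\alpha_j>0$, $z_j\in\R$ such that
\[
\big\|\big(\alpha_j(H_{\e_j}(B_j)-z_j)-z\big)^{-1}-J_{\e_j}\big(P(-i\nabla)-z\big)^{-1}J_{\e_j}^*\big\|\to0 .
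\]

{\rm(ii)} Let $P_j$, $V\in\mathscr D$, $B_j$ and $E_j$ be as in Theorem \ref{th:exact}. Let $z_\e$ be the lower edge of the spectrum of $H_\e(B_j)$. Then for each $j$ and all $\e\in(0,1]$,
\[
\Big\|\Big(\frac{\e^{2-2m_j}}{E_j}\big(H_\e(B_j)-z_\e\big)-z\Big)^{-1}-J_\e\big(P_j(-i\nabla)-z\big)^{-1}J_\e^*\Big\|\le C_j\,\e .
\]
\end{theorem}

\begin{proof}
(i) Put $R_j=\inf_{|\xi|\ge1/\e_j}P(\xi)$, so that $R_j\to\infty$. The function $\min\{P(k/\e_j),R_j\}$ is constant for $|k|\ge1$, so it extends from $[-\pi,\pi]^d$ to a continuous periodic function. Approximate it within $1/j$ by a smooth periodic $f$, and take $B_j,\lambda_0,E$ from Theorem \ref{th:generic}. Then \eqref{eq:f1} and \eqref{eq:f2} differ by $O(j^{-1}+R_j^{-1})$, uniformly in $k$. The claim holds with $\alpha_j=\e_j^2/E$ and $z_j=\lambda_0/\e_j^2$.

(ii) Let $m=m_j$ and $k=\e\xi$. In \eqref{eq:f2} take $\lambda_0=\lambda(0)$ and $E=E_j\e^{2m}$, so that the remainder is $O(\e^{2m})$. By \eqref{eq:edge}, the scalar factors in \eqref{eq:f1} and \eqref{eq:f2} are both at most $C(1+|\xi|^{2m})^{-1}$. Their difference is at most $C\e|\xi|^{2m+1}(1+|\xi|^{2m})^{-2}$. The two projections differ by $O(|k|)=O(\e|\xi|)$, by analyticity. Hence the fibres differ by $O(\e)$, uniformly in $k$.
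\end{proof}

\begin{remark}
1. For $d=1$ and $P_j(\xi)=\xi^{2j}$, part (ii) gives one waveguide whose effective operator takes each of the orders $2,4,6,\dots$ as the field grows. This exhausts the possibilities at a strict minimum of an isolated band, because the band function is analytic. For $d=2$ one may take all positive homogeneous polynomials with rational coefficients. Part (i) also covers non-local limits, such as $(-\Delta)^s$ with $s>0$, and symbols with negative group velocity, such as $|\xi|^4-|\xi|^2$.

2. In \cite{KR} the transition comes with a change of spectral multiplicity from two to four. Take $d=1$ and $f=\cos nk$ in Theorem \ref{th:generic}. It follows that, for a generic waveguide, the multiplicity in the middle of the lowest band takes every even value at arbitrarily large fields. In particular, for a generic smooth potential the band is not described by nearest-neighbour hopping at all large fields.

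3. The factor $\e^{2-2m_j}$ is forced by the fact that $J_\e$ does not rescale the macroscopic variable. In both parts the fields may be taken from any unbounded set of admissible values, provided that this set is fixed before $\mathscr R$ and $\mathscr D$.

4. The results have the following limits. The band widths are exponentially small in the field. The set $\mathscr D$ is proved to be dense, and we do not claim that it is residual. We do not describe the crossover near a critical field, which \cite{KR} does for a graph model. Three-dimensional tubes are not treated, and we do not know whether a real-analytic potential can be universal.
\end{remark}

\end{document}
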